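\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\large\bf Occupation times of branching systems with inhomogeneous Poisson states\\
of arbitrary density, and a criterion for local extinction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider symmetric $\alpha$-stable particles in $\R^d$ with critical $(1+\beta)$-branching, started from a Poisson measure of intensity $H_T\,dx/(1+|x|^\gamma)$ and observed on the time scale $T$. Bojdecki, Gorostiza and Talarczyk proved that the occupation time has $(1+\beta)$-stable fluctuations if $H_T$ grows fast enough. We remove the growth assumptions, and so complete the list of limits for all $d,\alpha,\beta,\gamma$ and all $H_T\ge1$. The new limits include a family of continuous processes at the threshold density, stable laws of index $\rho<1+\beta$ below it, and Gamma and $(1-\beta)$-stable laws at a doubly critical point. This gives necessary and sufficient conditions for the known limits. In high dimensions, for instance, $H_T/T^{1/\beta}\to\infty$ can be replaced by $H_T\to\infty$. We also obtain an integral test for a.s.\ local extinction, valid for every initial intensity measure. It proves the extinction conjecture of those authors, and Iscoe's conjecture on the total occupation time of the $(d,\alpha,\beta)$-superprocess.
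\end{abstract}

\noindent{\bf AMS subject classifications:} Primary 60F17; secondary 60J80, 60J68, 60G52.\\
{\bf Key words:} Branching particle system, superprocess, occupation time, limit theorem, stable law, local extinction.

\section{Introduction}

Most of the known limit theorems for occupation times of inhomogeneous critical branching systems require an initial density that increases with the observation time at a prescribed minimal rate. It is natural to ask whether these rates are needed and what happens below them. A system of fixed density raises the related question of whether it eventually leaves every bounded set. This paper answers these questions.

Fix $0<\alpha\le2$, $0<\beta\le1$ and $V>0$. The particles of the $(d,\alpha,\beta)$-branching system perform independent standard symmetric $\alpha$-stable motions in $\R^d$. At rate $V$ a particle is replaced by a random number of offspring with generating function $s+(1-s)^{1+\beta}/(1+\beta)$. Let $N_t$ be the counting measure of the particles at time $t$. Unless stated otherwise, $N_0$ is Poisson with intensity $H_T\mu_\gamma$, where
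\[
\mu_\gamma(dx)=\frac{dx}{1+|x|^\gamma},\qquad \gamma\ge0,\quad H_T\ge1 .
\]
The occupation time and its rescaled fluctuation are
\[
L_t=\int_0^tN_s\,ds,\qquad X_T(t)=\frac{L_{Tt}-EL_{Tt}}{F_T}.
\]

Bojdecki, Gorostiza and Talarczyk \cite{BGT} found $(1+\beta)$-stable limits of $X_T$ for every $(d,\alpha,\beta,\gamma)$, extending their work \cite{BGT0} on Lebesgue and finite intensities. In two ranges their results hold for every $H_T\ge1$:
\begin{equation}\label{free}
d\ge\alpha\frac{1+\beta}\beta,\ \ \gamma<\alpha,\qquad\text{and}\qquad d>\alpha\frac{1+\beta}\beta,\ \ \gamma=\alpha
\end{equation}
(\cite{BGT}, Theorems 2.5(a) and 2.6(a),(b)). Their other fluctuation theorems carry a condition on $H_T$, which allows the log-Laplace equation to be linearized. We treat all parameters outside \eqref{free} with no such condition. Some of the conditions turn out to be sharp, and new limits appear when they fail. Others can be much weakened.

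The system suffers \emph{a.s.\ local extinction} if, for each bounded set $A$, almost surely $N_t(A)=0$ for all large $t$. For $\alpha=2$ and $d<2/\beta+\gamma$ this property was deduced in \cite{BGT} from a theorem of Iscoe \cite{I2}. It was conjectured there for $\alpha<2$ and $d<\alpha/\beta+\gamma$. Earlier, Iscoe \cite{I1} had conjectured that the $(d,\alpha,\beta)$-superprocess started from Lebesgue measure has finite total occupation time in a ball exactly when $d<\alpha/\beta$. For $\alpha<2$ the best result known to us is due to Zhou \cite{Z}, who proved finiteness for $d<\alpha/(2\beta)$ and infiniteness for $d>\alpha/\beta$. We obtain both conjectures from a two-sided estimate of the probability that a family visits a distant ball.

Several ingredients have precedents for Brownian or finite-variance motion. Visiting probabilities are studied in \cite{SF,DIP,LL,Zhu} and, for stable branching, in \cite{Au}. For $\alpha=2$, $\beta=1$ and $\gamma>d$, our index $\rho$ is the tail exponent $2/(4-d)$ of \cite{AHJ}, and the logarithms arising for $d=2,3$ are akin to those in \cite{H}. Our Gamma limit is related to the exponential law found in dimension four by Le Gall and Merle \cite{LM}. The method is comparison with sub- and supersolutions, used for extinction problems in \cite{I1,I2}. Barriers for the fractional equation near a singular point were constructed by Chen and V\'eron \cite{CV}. For the Laplacian, the logarithmic decay at the critical exponent goes back to V\'eron \cite{V}.

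We write $\lambda$ for Lebesgue measure, $\la\mu,\varphi\ra=\int\varphi\,d\mu$, $[x]=1+|x|$, $B_r=\{|x|\le r\}$, and $\sigma_d$ for the area of the unit sphere. The stable process has density $p_t$, semigroup $\cT_t$ and generator $\Delta_\alpha$. We put
\[
G_t=\int_0^t\cT_s\,ds,\qquad \cG f(s,x)=\int_s^\infty\cT_{r-s}f(r,\cdot)(x)\,dr .
\]
If $d>\alpha$, then $G=G_\infty$ has kernel $C_{\alpha,d}|x-y|^{\alpha-d}$. A double integral with no limits is over $(s,x)\in[0,\infty)\times\R^d$.

The symbol $\Rightarrow_C$ denotes convergence in law in $C([0,\tau],\mathcal S'(\R^d))$ for every $\tau$. The symbol $\Rightarrow_f$ denotes convergence in law of all vectors $(\la X_T(t_j),\varphi_j\ra)_{j\le n}$ with $t_j>0$ and $\varphi_j\in\mathcal S(\R^d)$. A limit written as a single random variable is constant in $t>0$. All limits may be taken along an arbitrary sequence $T\to\infty$.

The results are stated in Section 2 and proved in Section 3.

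\section{Results}

Put
\[
q=1+\beta,\qquad b=\frac Vq,\qquad g=\gamma\wedge d,\qquad \kappa=\frac q\beta-\frac d\alpha ,
\]
\[
k(T)=\begin{cases}\log T,&\gamma=d,\\1,&\gamma\ne d,\end{cases}\qquad n(T)=T^{(d-g)/\alpha}k(T).
\]
We call the dimension \emph{low}, \emph{critical} or \emph{high} according as $\beta d+(g\vee\alpha)$ is smaller than, equal to or larger than $\alpha(2+\beta)$. This is the division made in \cite{BGT}. For $0<\rho\le2$, let $\vartheta_\rho$ be the $\rho$-stable random variable with
\[
\log Ee^{-z\vartheta_\rho}=\begin{cases}-z^\rho,&\rho<1,\\ z\log z,&\rho=1,\\ z^\rho,&\rho>1,\end{cases}\qquad z>0.
\]
The constants $K>0$ and $K'\in\R$ below depend only on $d,\alpha,\beta,\gamma,V$.

In low dimensions $\kappa>0$, and the relevant parameter is
\[
h_T=H_T\,n(T)\,T^{-1/\beta}.
\]
It is the order of the mean number of families that start in $B_{T^{1/\alpha}}$ and survive until time $T$. Define
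\[
\mu^*=\begin{cases}|y|^{-\gamma}dy,&\gamma<d,\\ (\sigma_d/\alpha)\,\delta_0,&\gamma=d,\\ \mu_\gamma(\R^d)\,\delta_0,&\gamma>d,\end{cases}
\qquad m^*(s,x)=\int p_s(x-y)\,\mu^*(dy).
\]

\begin{theorem}\label{low}
Let the dimension be low.

(a) If $h_T\to h\in(0,\infty]$ and $F_T=T^\kappa h_T^{1/q}$, then $X_T\Rightarrow_C\lambda\xi^h$. Here $\xi^h$ is a real continuous process with
\begin{equation}\label{xi}
\log E\exp\Big\{-\sum_jz_j\xi^h_{t_j}\Big\}=b\iint m^*U^q,\qquad z_j,t_j\ge0,
\end{equation}
and $U$ is the unique (up to null sets) solution of
\begin{equation}\label{U}
U=W-bh^{-\beta/q}\,\cG U^q,\qquad 0\le U\le W,\qquad W(s,x)=\sum_jz_j\int_0^{(t_j-s)_+}p_r(x)\,dr .
\end{equation}

(b) Let $h_T\to0$ and $H_T\to\infty$. Then
\[
\rho=\frac{\alpha-\beta(d-g)}{\alpha(1+\beta)-\beta d}\in(0,1+\beta).
\]
If $S=S_T$ is the largest solution of $H_Tn(S)=S^{1/\beta}$, then
\begin{align*}
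S^{-\kappa}L_{Tt}&\Rightarrow_fK\lambda\vartheta_\rho&&\text{if } g<\alpha\quad(\rho<1),\\
S^{-\kappa}(L_{Tt}-EL_S)&\Rightarrow_f\lambda(K\vartheta_1+K')&&\text{if } g=\alpha\quad(\rho=1),\\
S^{-\kappa}(L_{Tt}-EL_{Tt})&\Rightarrow_fK\lambda\vartheta_\rho&&\text{if } g>\alpha\quad(\rho>1).
\end{align*}
\end{theorem}

\begin{remark}
(a) For $h=\infty$ we have $U=W$, and part (a) is Theorem 2.1 of \cite{BGT}. Functional convergence was left open there for $\gamma=d$. The special case $H_T\equiv1$, $d=\alpha/\beta+\gamma$ has $h=1$ and is the ergodic theorem of \cite{T} and of \cite[Proposition 2.9]{BGT}.

(b) If $g>\alpha$, the dimension is critical precisely when the formula for $\rho$ gives $1+\beta$. This suggests an interpretation of the critical dimension, a question raised in \cite{BGT}. It is the point where the tail produced by long-lived families matches the tail of the offspring law.
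\end{remark}

Next come the critical dimensions not covered by \eqref{free}.

\begin{theorem}\label{crit}
Let the dimension be critical.

(a) Assume $g>\alpha$ and $H_T\to\infty$. Put
\[
T_*=T\wedge H_T^{1/(q\kappa)},\qquad F_T^q=H_T\,k(T_*)\log T_* .
\]
Then $X_T\Rightarrow_fK\lambda\vartheta_{1+\beta}$.

(b) Assume $g=\alpha$, that is, $\gamma=\alpha$ and $d=\alpha q/\beta$. Put $\ell_T=H_T(\log T)^{1-1/\beta}$.

(i) If $\ell_T\to\ell\in(0,\infty)$, then $(\log T)^{-1/\beta}L_{Tt}\Rightarrow_f\lambda\eta$, where
\begin{equation}\label{eta}
\log Ee^{-z\eta}=-\ell c_1\int_0^1(z^{-\beta}+c_2r)^{-1/\beta}dr,\qquad c_1=\frac{\sigma_dC_{\alpha,d}}\alpha,\quad c_2=\frac{b\beta\sigma_dC_{\alpha,d}^q}\alpha .
\end{equation}

(ii) If $\ell_T\to0$ (so that $\beta<1$) and $H_T\to\infty$, then $H_T^{-1/(1-\beta)}L_{Tt}\Rightarrow_fK\lambda\vartheta_{1-\beta}$.
\end{theorem}

The remaining case $\ell_T\to\infty$ is Theorem 2.5(b)(i) of \cite{BGT}: $X_T\Rightarrow_fK\lambda\vartheta_{1+\beta}$ with $F_T^q=H_T(\log T)^2$. For $\beta=1$, part (i) applies to a fixed density $H$, and $\eta$ has the Gamma law with shape $2H/(VC_{\alpha,d})$ and scale $c_2$.

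In high dimensions no rate of growth is needed.

\begin{theorem}\label{high}
Let the dimension be high, $g>\alpha$, $H_T\to\infty$ and $F_T^q=H_T$. Then $X_T\Rightarrow_fX$, where
\[
\log Ee^{-\la X,\varphi\ra}=\int\big(b(G\varphi)^q+c_\beta\,\varphi\,G\varphi\big)\,G\mu_\gamma\,dx,\qquad\varphi\ge0,
\]
with $c_\beta=1$ for $\beta=1$ and $c_\beta=0$ otherwise.
\end{theorem}

Bounded densities lead to the extinction problem. Let $\pi$ be a smooth positive function on $\R^d$ such that, for large $|x|$,
\begin{equation}\label{pi}
\pi(x)=\begin{cases}
|x|^{-(d+\alpha)/(1+\beta)},&\alpha<2,\ d<\alpha/\beta,\\
|x|^{-d}(\log|x|)^{1/\beta},&\alpha<2,\ d=\alpha/\beta,\\
|x|^{-\alpha/\beta},&d<\alpha q/\beta,\text{ and either }\alpha=2\text{ or }d>\alpha/\beta,\\
|x|^{\alpha-d}(\log|x|)^{-1/\beta},&d=\alpha q/\beta,\\
|x|^{\alpha-d},&d>\alpha q/\beta .
\end{cases}
\end{equation}

\begin{theorem}\label{ext}
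Let $A$ be a bounded Borel set with non-empty interior. The probability that the family of a particle started at $x$ ever visits $A$ lies between two positive multiples of $\pi(x)$. Let $N_0$ be Poisson with an arbitrary locally finite intensity $\mu$.

(a) If $\la\mu,\pi\ra<\infty$, then there is a.s.\ local extinction, and $L_\infty(A)<\infty$ a.s.

(b) If $\la\mu,\pi\ra=\infty$, then a.s.\ $\int_t^\infty N_s(A)\,ds=\infty$ for all $t$.
\end{theorem}

\begin{corollary}\label{extg}
The system with intensity $H\mu_\gamma$, $H>0$, suffers a.s.\ local extinction if and only if
\begin{equation}\label{E}
d<\frac\alpha\beta+\gamma,\qquad\text{or}\qquad\gamma>\alpha,\qquad\text{or}\qquad\Big(\gamma=\alpha,\ d=\frac\alpha\beta+\gamma,\ \beta<1\Big).
\end{equation}
If \eqref{E} holds and $H_T\to H<\infty$, then $L_{Tt}$ converges in the sense $\Rightarrow_f$ to the total occupation time of that system.
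\end{corollary}

The list of limits is now complete. Every sequence $T\to\infty$ has a subsequence along which $H_T$, $h_T$ and $\ell_T$ converge in $[0,\infty]$. Along it one of the statements above applies, or one of the quoted results of \cite{BGT}. In particular, we obtain the exact range of validity of the theorems of \cite{BGT}.

\begin{corollary}\label{sharp}
With the norming of \cite{BGT}, the process $X_T$ converges in the sense $\Rightarrow_f$ to the limit found there if and only if the condition in the last column holds.
\begin{center}
\begin{tabular}{llll}
Dimension&Theorem in \cite{BGT}&$F_T^q$&Condition\\\hline
low&2.1&$T^{q\kappa}h_T$&$h_T\to\infty$\\
critical, $g=\alpha$&2.5(b)(i)&$H_T(\log T)^2$&$\ell_T\to\infty$\\
critical, $g>\alpha$&2.5(b)(ii)--(iv)&$H_Tk(T)\log T$&$\liminf\log H_T/\log T\ge q\kappa$\\
high, $g>\alpha$&2.6(c)&$H_T$&$H_T\to\infty$
\end{tabular}
\end{center}
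\end{corollary}

The first two conditions are those assumed in \cite{BGT}. The last two are strictly weaker.

Finally, let $Y$ be the superprocess with motion generated by $\Delta_\alpha$ and branching mechanism $bu^q$.

\begin{theorem}\label{super}
Theorems \ref{low}, \ref{crit} and \ref{high} hold for $L_t=\int_0^tY_s\,ds$ and $Y_0=H_T\mu_\gamma$, with $c_\beta=0$ for all $\beta$. If $Y_0=\mu$ is locally finite and $A$ is as in Theorem \ref{ext}, then $\int_0^\infty Y_s(A)\,ds$ is a.s.\ finite if $\la\mu,\pi\ra<\infty$ and a.s.\ infinite otherwise. For $\mu=\lambda$ it is finite if and only if $d<\alpha/\beta$.
\end{theorem}

\section{Proofs}

\subsection{Scheme of proofs}

Let $\cF$ be the cone of Borel functions $\varphi\ge0$ such that $[x]^j\varphi(x)$ is bounded for every $j$. Each Schwartz function is a difference of two elements of $\cF$, so we use test functions from $\cF$.

To prove $\Rightarrow_f$ it suffices to show that the joint Laplace transforms converge on $[0,\infty)^n$. For non-negative vectors this is the usual continuity theorem. For centered vectors, $E|X|=2EX^-\le2Ee^{-X}$ gives tightness. Boundedness of the transforms at $2z$ gives uniform integrability at $z$, and a transform that is finite on an open set determines the law.

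Let $f(s,x)\ge0$ be bounded and vanish for large $s$. Start one particle at $x$ at time $s$, and put
\[
v[f](s,x)=1-E\exp\Big\{-\int_s^\infty\la N_r,f(r,\cdot)\ra dr\Big\}.
\]
Let $u[f]$ be the corresponding log-Laplace function of the superprocess. These functions are bounded, non-negative and vanish for large $s$, and they satisfy
\begin{equation}\label{eqs}
v=\cG\big(f(1-v)-bv^q\big),\qquad u=\cG(f-bu^q)
\end{equation}
(see \cite{I1}, and \cite[(3.4), (3.123)]{BGT} with time reversed). For $f$ that does not vanish for large $s$ we take increasing limits. We write $u_t[\varphi]=u[\varphi\one_{[0,t]}](0,\cdot)$ for $t\le\infty$, and similarly $v_t[\varphi]$.

Let $m(s,x)=\int p_s(x-y)\mu_\gamma(dy)$. The Poisson formula and \eqref{eqs} give
\begin{align}
\log E\exp\Big\{-\int\la N_s,f\ra ds\Big\}&=-H_T\la\mu_\gamma,v[f](0,\cdot)\ra,\label{lap0}\\
\log E\exp\Big\{-\int\la N_s-EN_s,f\ra ds\Big\}&=H_T\Lambda[f],\label{lap}
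\end{align}
where, for $\iint mf<\infty$,
\begin{equation}\label{Lam}
\Lambda[f]=\la\mu_\gamma,(\cG f-v)(0,\cdot)\ra=\iint m\,(fv+bv^q).
\end{equation}
Since $v[f]$ increases with $f$, the two expressions in \eqref{Lam} yield
\begin{equation}\label{mono}
\Lambda[f]\le\Lambda[f+f']\le\Lambda[f]+\iint mf',\qquad f'\ge0.
\end{equation}

If $t_1\le\dots\le t_n$ and $\varphi=\sum\varphi_j$, then $\sum\varphi_j\one_{[0,Tt_j]}$ lies between $\varphi\one_{[0,Tt_1]}$ and $\varphi\one_{[0,Tt_n]}$. Both \eqref{lap0} and \eqref{lap} are monotone in $f$. Hence, in Theorems \ref{crit} and \ref{high} and Corollary \ref{extg}, it is enough to consider one $t>0$ and one $\varphi\in\cF$.

We shall use the following form of the comparison principle. Suppose that $a\ge0$ and $y=\cG(F-ay)$, where all the functions vanish for $s>\tau$ and $\cG(a+|F|+a|y|)<\infty$. By the Feynman--Kac formula, $y$ is the potential of $F$ for the stable process killed at rate $a$. Thus
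\begin{equation}\label{FK}
|y|\le\cG|F|.
\end{equation}
If the assumptions hold a.e., so does the conclusion.

Say that a bounded function $\psi\ge0$ on $[0,\tau]\times\R^d$ has \emph{source} $f$, where $f$ is bounded and of any sign, if
\[
\psi(s)=\cT_{\tau-s}\psi(\tau)+\int_s^\tau\cT_{r-s}(f-b\psi^q)(r)\,dr .
\]
For two such functions, the Feynman--Kac formula with $a=b(\psi_1^q-\psi_2^q)/(\psi_1-\psi_2)$ gives
\begin{equation}\label{comp}
(\psi_1-\psi_2)(s)\le\cT_{\tau-s}(\psi_1-\psi_2)_+(\tau)+\int_s^\tau\cT_{r-s}(f_1-f_2)_+(r)\,dr .
\end{equation}

\begin{lemma}\label{basic}
(i) $0\le u[f+f']-u[f]\le\cG f'$ for $f'\ge0$, and $cu[f]\le u[cf]$ for $0\le c\le1$.

(ii) With $\eps=(\|f\|_\infty/b)^{1/q}$ we have $u\le\eps$ and $(1-\eps)u\le v\le u\le\cG f$.

(iii) If $f=0$ for $s<t$, then $u[f](0,\cdot)\le(b\beta t)^{-1/\beta}$.

(iv) Let $\psi$ be independent of time, with source $f$ on every time interval. If $f\ge\varphi$, then $u_\infty[\varphi]\le\psi$. If $f\le\varphi$ and $\psi$ vanishes at infinity, then $\psi\le u_\infty[\varphi]$.
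\end{lemma}

\begin{proof}
All parts follow from \eqref{comp}. In (i), $cu$ has source $cf-b(c-c^q)u^q\le cf$. In (ii), the constant $\eps$ has source $\|f\|_\infty$, so $u\le\eps$. Moreover $v=u[f(1-v)]$, so $v\le u$, and for $\eps<1$ we get $v\ge u[(1-\eps)f]\ge(1-\eps)u$. In (iii), compare $u$ with the solution of $y'=by^q$ on $[0,t]$ with $y(t)=\|u(t,\cdot)\|_\infty$. In (iv) we get $u_t[\varphi]\le\psi$ and $\psi\le u_t[\varphi]+\cT_t\psi$, respectively, and we let $t\to\infty$.
\end{proof}

By (ii), $v=(1+o(1))u$ uniformly as $\|f\|_\infty\to0$. This will be used without further comment.

\subsection{Auxiliary estimates}

\noindent\emph{The semigroup.} For $\varphi\in\cF$ and $R\ge1$ put $\varphi_R(x)=R^d\varphi(Rx)$. Recall that $p_s(x)\le Cs(s^{1/\alpha}+|x|)^{-d-\alpha}$. Uniformly in $s\le\tau$ and $R\ge1$,
\begin{equation}\label{ker}
\cT_s\varphi_R(x)\le C\min\big(s^{-d/\alpha},\,|x|^{-d},\,|x|^{-d-\alpha}\big).
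\end{equation}
The first bound is $\|p_s\|_\infty\|\varphi\|_1$. The other two hold for both $p_s$ and $\varphi_R$, and they pass to the convolution because $|y|\vee|x-y|\ge|x|/2$. If $\alpha=2$, the same argument allows any larger exponent in place of $d+\alpha$. By scaling,
\begin{equation}\label{far}
G_t\varphi(x)\le Ct^2|x|^{-d-\alpha}\qquad\text{for }|x|\ge t^{1/\alpha}\ge1 .
\end{equation}

Let $d>\alpha$ and $\la\lambda,\varphi\ra>0$. Clearly
\begin{equation}\label{late}
0\le G\varphi-G_t\varphi\le Ct^{1-d/\alpha}.
\end{equation}
We also have $\int_{|y|>|x|/2}|x-y|^{\alpha-d}|y|^{-j}dy=C_j|x|^{\alpha-j}$ for $j>\alpha$. Splitting the integrals at $|y|=|x|/2$ therefore gives
\begin{gather}
G\varphi\asymp[x]^{\alpha-d},\qquad G\varphi(x)=C_{\alpha,d}\la\lambda,\varphi\ra|x|^{\alpha-d}\big(1+O(1/|x|)\big),\label{green}\\
G\psi\le CM[x]^{\alpha-d}\qquad\text{whenever }0\le\psi\le M[x]^{-d}\text{ and }\|\psi\|_1\le M.\label{conv}
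\end{gather}

\medskip\noindent\emph{The initial measure.} For $T\ge3$ and $R=T^{1/\alpha}$ define
\[
\mu^T(A)=\frac{\mu_\gamma(RA)}{n(T)},\qquad m_T(s,x)=\int p_s(x-y)\mu^T(dy)=\frac{R^d\,m(Ts,Rx)}{n(T)} .
\]
The density of $\mu^T$ is at most $|y|^{-g}$, and $\mu^T(B_r)\le Cr^{d-g}$ for $r\le1$. Take $r=1\wedge(s^{1/\alpha}+|x|)$. On $B_{r/2}$ use $p_s(x-y)\le Cr^{-d}$, and outside it use the bound on the density. This gives
\begin{equation}\label{mbar}
m_T(s,x)\le C\bar m(s,x),\qquad \bar m(s,x)=1+(s^{1/\alpha}+|x|)^{-g}.
\end{equation}

Furthermore $m_T(s,x_T)\to m^*(s,x)$ whenever $x_T\to x$. For $\gamma<d$ this follows by dominated convergence. For $\gamma\ge d$ it holds because, for each $\eps>0$, $\mu^T(B_\eps)\to\mu^*(\{0\})$ and the density tends to zero uniformly outside $B_\eps$. Taking $s=1$ and writing $c_*=m^*(1,0)$, we obtain
\begin{equation}\label{mean}
m(t,x)\le Ck(t)t^{-g/\alpha}\quad(t\ge3),\qquad \int m(t,x)\varphi(x)dx\sim c_*\la\lambda,\varphi\ra k(t)t^{-g/\alpha}\quad(t\to\infty).
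\end{equation}

If $g>\alpha$, then $G\mu_\gamma=\int_0^\infty m(s,\cdot)\,ds$ is bounded and locally bounded away from zero, and
\begin{equation}\label{Gmu}
G\mu_\gamma(x)\sim c_0|x|^{\alpha-g}k(|x|^\alpha)\qquad(|x|\to\infty)
\end{equation}
with $c_0>0$. For $\gamma<d$ this follows by substituting $y=|x|y'$. For $\gamma\ge d$, the region $|y|>\eps|x|$ contributes $O(|x|^{\alpha-\gamma})$, and its complement contributes $(1+O(\eps))C_{\alpha,d}|x|^{\alpha-d}\mu_\gamma(B_{\eps|x|})$.

\medskip\noindent\emph{The stationary equation.} The next two lemmas replace linearization.

\begin{lemma}\label{log}
Let $d=\alpha q/\beta$, $\varphi\in\cF$ and $\la\lambda,\varphi\ra=1$. Put
\[
Q(r)=b\beta\int_{B_r}(G\varphi)^q\,dy,\qquad M(r)=\big(\theta^{-\beta}+Q(r)\big)^{-1/\beta}.
\]
Then $Q(r)=c_2\alpha\log r+O(1)$ for $r\ge1$. As $\theta\to0$, uniformly in $x\in\R^d$,
\[
u_\infty[\theta\varphi](x)=(1+o(1))\,M(|x|)\,G\varphi(x).
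\]
\end{lemma}

\begin{proof}
The estimate of $Q$ follows from \eqref{green} and $q(d-\alpha)=d$. Let $\theta\le1$, and define
\[
\phi(y)=b\big(M(|y|)G\varphi(y)\big)^q,\qquad\psi=G(\theta\varphi-\phi).
\]
Differentiating $M$ shows that $M(r)=\theta-\int_{B_r}\phi$. Therefore
\begin{equation}\label{diff}
\psi(x)-M(|x|)G\varphi(x)=\int\Big(G\varphi(x)\one_{|y|\le|x|}-C_{\alpha,d}|x-y|^{\alpha-d}\Big)\phi(y)\,dy .
\end{equation}
The function $M$ decreases, and $M(|y|)/M(|x|)\le(1+Q(|x|)-Q(|y|))^{1/\beta}$ for $|y|\le|x|$. Hence, for all $x$ and $y$,
\[
\phi(y)\le CM(|x|)^q\,[y]^{-d}\big(1\vee([x]/[y])\big)^{1/2}.
\]

Let $|x|\ge1$. For $|y|\le|x|/2$ the bracket in \eqref{diff} is $O(|x|^{\alpha-d-1}[y])$ by \eqref{green}. So this region contributes at most
\[
CM(|x|)^q|x|^{\alpha-d-1/2}\int_{B_{|x|}}[y]^{1/2-d}dy\le CM(|x|)^q|x|^{\alpha-d}.
\]
For $|y|>|x|/2$ we have $\phi(y)\le CM(|x|)^q|y|^{-d}$, and each of the two terms in the bracket contributes at most the same amount. For $|x|\le1$, \eqref{diff} is $O(\theta^q)$ and $M(|x|)\asymp\theta$. Since $M\le\theta$, we conclude that
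\[
\psi=(1+O(\theta^\beta))\,M(|\cdot|)\,G\varphi,\qquad b\psi^q=(1+O(\theta^\beta))\,\phi,
\]
uniformly on $\R^d$.

For small $\theta$ and $c>0$, the function $c\psi$ is thus positive, with source
\[
c\theta\varphi+c\big(c^\beta(1+O(\theta^\beta))-1\big)\phi .
\]
For fixed $c\neq1$ and small $\theta$, this is at least $\theta\varphi$ if $c>1$ and at most $\theta\varphi$ if $c<1$. Lemma \ref{basic}(iv) completes the proof.
\end{proof}

\begin{lemma}\label{bar}
For each $\varphi\in\cF$ we have $u_\infty[\varphi]\le C\pi$. For some ball $B$ and some $c>0$ we have $u_\infty[\one_B]\ge c\pi$. If $d<\alpha q/\beta$, then also
\begin{equation}\label{unif}
\sup_{R\ge1}u_\infty[\varphi_R](x)\le C\pi(x),\qquad|x|\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Let first $d<\alpha q/\beta$. We claim that
\begin{equation}\label{Dpi}
\Delta_\alpha\pi(x)\asymp\pi(x)^q\qquad\text{for large }|x|.
\end{equation}
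For $\alpha=2$ this follows from $\Delta|x|^{-a}=a(a+2-d)|x|^{-a-2}$ with $a=2/\beta>d-2$. For $\alpha<2$ we use
\[
\Delta_\alpha\pi(x)=C\;\mathrm{p.v.}\!\int\frac{\pi(y)-\pi(x)}{|x-y|^{d+\alpha}}\,dy .
\]
By Taylor's formula near $x$, the integral equals $\int_{|y|<|x|/2}\pi(y)|x-y|^{-d-\alpha}dy+O(\pi(x)|x|^{-\alpha})$. If $d<\alpha/\beta$, then $\pi$ is integrable, and the first term has order $|x|^{-d-\alpha}=\pi^q$. If $d=\alpha/\beta$, it has order $|x|^{-d-\alpha}(\log|x|)^{q/\beta}=\pi^q$. In both cases the error term is of smaller order.

In the remaining case $a=\alpha/\beta$ lies in $(d-\alpha,d)$. We apply the classical formula
\[
\Delta_\alpha|x|^{-a}=-2^\alpha\frac{\Gamma(\frac{a+\alpha}2)\,\Gamma(\frac{d-a}2)}{\Gamma(\frac a2)\,\Gamma(\frac{d-a-\alpha}2)}\,|x|^{-a-\alpha},\qquad0<a<d,\quad x\neq0 .
\]
The coefficient is positive because $(d-a-\alpha)/2\in(-1,0)$, and $a+\alpha=aq$. Replacing $|x|^{-a}$ by $\pi$ adds only $O(|x|^{-d-\alpha})$. This proves \eqref{Dpi}. In particular $|\Delta_\alpha\pi|\le C\pi^q$ everywhere.

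By \eqref{ker} and the comment after it, $\cT_1\varphi_R\le C\pi^q$ everywhere and $G_1\varphi_R\le C\pi$ on $|x|\ge1$, uniformly in $R$. For a constant $D$, the function $\psi=G_1\varphi_R+D\pi$ has source
\[
\varphi_R-\cT_1\varphi_R-D\Delta_\alpha\pi+b\psi^q\ \ge\ \varphi_R+(bD^q-CD-C)\pi^q .
\]
Taking $D$ large, we obtain \eqref{unif} from Lemma \ref{basic}(iv). The case $R=1$ gives $u_\infty[\varphi]\le C\pi$. The source of $c\pi$ is $-c\Delta_\alpha\pi+bc^q\pi^q$. By \eqref{Dpi} it is at most $\one_B$ when $B$ is large and $c$ is small, which gives the lower bound.

For $d=\alpha q/\beta$, apply Lemma \ref{log} with a fixed small $\theta$, together with Lemma \ref{basic}(i). For $d>\alpha q/\beta$ we have $u_\infty[\varphi]\le G\varphi$. Also $q(d-\alpha)>d$, so \eqref{eqs} and \eqref{conv} give $u_\infty[\theta\varphi]\ge\theta G\varphi-b\theta^qG(G\varphi)^q\ge\theta G\varphi/2$ for small $\theta$.
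\end{proof}

\subsection{Proof of Theorem \ref{low}(a)}

Fix $\tau>0$ and put $R=T^{1/\alpha}$. Since the dimension is low, there is $\nu$ with
\[
\nu>(d-\alpha)_+,\qquad q\nu+(g-\alpha)_+<d .
\]
Put $\delta=1-(d-\nu)/\alpha\in(0,1)$ and
\[
\omega(s,x)=\one_{[0,\tau]}(s)\min\big(|x|^{-\nu},|x|^{-d-\alpha}\big).
\]
Then $\omega$ and $\bar m\,\omega^q$ are integrable on $[0,\infty)\times\R^d$. For $\varphi\in\cF$ and $r,s\le\tau$ we have
\begin{equation}\label{dom}
\cT_r\varphi_R(x)\le Cr^{\delta-1}\omega(s,x),\qquad T^{-1/\beta}\varphi_R(x)\le C\omega(s,x)^\beta .
\end{equation}
The first bound follows from \eqref{ker}. For the second, use $T^{-1/\beta}\varphi_R(x)\le C_jR^{d-\alpha/\beta-j}|x|^{-j}$, with $j=\beta\nu$ for $|x|\le1$ and $j=d+\alpha$ for $|x|>1$. Here $\beta\nu>\beta(d-\alpha)\ge d-\alpha/\beta$, since $d<\alpha q/\beta$. The same inequality shows that $T^{-1/\beta}\varphi_R(x)\to0$ for $x\ne0$.

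\medskip\noindent\emph{Finite-dimensional distributions.} Let $t_j\le\tau$, $\varphi_j\in\cF$ and $z_j=\la\lambda,\varphi_j\ra$. Put $f=F_T^{-1}\sum_j\varphi_j\one_{[0,Tt_j]}$ and
\[
U_T(s,x)=T^{1/\beta}h_T^{1/q}\,u[f](Ts,Rx),\qquad \Phi_T=\sum_j(\varphi_j)_R\one_{[0,t_j]},\qquad W_T=\cG\Phi_T .
\]
By self-similarity, with $b_T=bh_T^{-\beta/q}$,
\begin{gather}
U_T=W_T-b_T\,\cG U_T^q,\qquad H_T\iint m\,u^q=\iint m_TU_T^q,\label{sc1}\\
H_T\iint mfv\le h_T^{1-2/q}\iint m_T\,T^{-1/\beta}\Phi_T\,W_T.\label{sc2}
\end{gather}
By \eqref{dom}, $0\le U_T\le W_T\le C\omega$, and $W_T\to W$ for $x\ne0$. The factor $h_T^{1-2/q}$ is bounded, because $q\le2$. So \eqref{sc2} tends to zero by \eqref{mbar}, \eqref{dom} and dominated convergence.

Suppose that $U_i=W_i-b_i\cG U_i^q$ and $0\le U_i\le W_i\le C\omega$ for $i=1,2$, with $0\le b_i\le C$. Put
\[
y=(W_1-U_1)-(W_2-U_2),\qquad a=b_1\frac{U_1^q-U_2^q}{U_1-U_2}\le C\omega^\beta .
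\]
Then $y=\cG\big(a(W_1-W_2)+(b_1-b_2)U_2^q-ay\big)$. The operator $\cG$ has norm at most $\tau$ on $L^1([0,\tau]\times\R^d)$. Thus \eqref{FK} gives
\begin{equation}\label{stab}
\|U_1-U_2\|_1\le C\big\|(1+\omega^\beta)(W_1-W_2)\big\|_1+C|b_1-b_2| .
\end{equation}
This proves uniqueness for \eqref{U}. It also shows that $U_T$ is Cauchy in $L^1$, and by dominated convergence the limit solves \eqref{U}.

Since $F_T\to\infty$, we may replace $v^q$ by $u^q$ in \eqref{Lam}. Dominated convergence with the majorant $C\bar m\,\omega^q$ now gives $H_T\Lambda[f]\to b\iint m^*U^q$. The limit depends on $\varphi_j$ only through $z_j$, so $X_T\Rightarrow_f\lambda\xi^h$ with $\xi^h$ satisfying \eqref{xi}.

\medskip\noindent\emph{Tightness.} Fix $\varphi\in\cF$ and divide $[0,\tau]$ into $2^j$ equal intervals $I$. Let $X(I)$ be the increment of $\la X_T,\varphi\ra$ over $I$, and let $W_I=\cG(\varphi_R\one_I)$. By \eqref{dom},
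\[
W_I\le C2^{-j\delta}\omega,\qquad\sum_IW_I\le C\omega .
\]
The computations \eqref{sc1} and \eqref{sc2} give, for $z\ge1$,
\[
\sum_I\log Ee^{-zX(I)}\le Cz^2\sum_I\iint\bar m\,\big(W_I^q+\omega^\beta\one_I(s)W_I\big)\le Cz^22^{-j\delta\beta}.
\]
For a centered variable $X$ we have
\[
P(|X|\ge1/z)\le e\,E(e^{-zX}-1+zX)=e\,(Ee^{-zX}-1).
\]
As a probability is at most one, this implies $P(|X|\ge1/z)\le C\log Ee^{-zX}$. With $z=2^{j\delta\beta/4}$ we obtain
\[
P\Big(\max_I|X(I)|\ge2^{-j\delta\beta/4}\Big)\le C2^{-j\delta\beta/2},
\]
uniformly in large $T$. The paths are continuous and start at zero, so dyadic chaining gives tightness of $\la X_T,\varphi\ra$ in $C([0,\tau])$. Mitoma's theorem \cite{M} yields $\Rightarrow_C$. \qed

\subsection{Proof of Theorem \ref{low}(b)}

Since $H_T\ge1$ and $h_T\to0$, we have $d-g<\alpha/\beta$. Note that
\[
\kappa\rho=\frac1\beta-\frac{d-g}\alpha>0,\qquad\kappa(1-\rho)=1-\frac g\alpha .
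\]
Also, $\rho<q$ is equivalent to $\beta d+g<\alpha(2+\beta)$, which holds in low dimensions. The function $n(t)t^{-1/\beta}$ is regularly varying with index $-\kappa\rho$. Hence $S\to\infty$ and $T/S\to\infty$.

Put $Z_T(r)=S^{-\kappa}(L_{Sr}-EL_S)$ and $J(r)=c_*\int_1^rs^{-g/\alpha}ds$. We apply part (a) on the time scale $S$, for which $h=1$. By \eqref{mean} and the identity $H_Tk(S)S^{1-g/\alpha}=S^\kappa$,
\begin{equation}\label{Zr}
Z_T(r)\Rightarrow_f\lambda\zeta_r,\qquad \zeta_r=\xi^1_r+J(r).
\end{equation}
The process $\zeta$ is non-decreasing, since each $\la Z_T,\varphi\ra$ is.

Next we bound the occupation time after $Sr$. Let $R=S^{1/\alpha}$. By \eqref{lap0}, scaling, Lemma \ref{basic}(iii) and \eqref{unif},
\begin{align*}
-\log E\exp\{-S^{-\kappa}\la L_\infty-L_{Sr},\varphi\ra\}&\le\big\la\mu^S,u[\varphi_R\one_{(r,\infty)}](0,\cdot)\big\ra\\
&\le Cr^{-1/\beta}+C\int_{|x|>1}\big(r^{-1/\beta}\wedge\pi(x)\big)|x|^{-g}dx .
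\end{align*}
In the first three cases of \eqref{pi}, $d-g<\alpha/\beta$ implies $\int_{|x|>1}\pi(x)|x|^{-g}dx<\infty$. So the bound tends to zero as $r\to\infty$. Therefore $S^{-\kappa}\la L_\infty-L_{Sr},\varphi\ra\to0$ in probability, uniformly in large $T$.

It follows that $\zeta_r$ increases to a finite variable $\zeta_\infty$. By \eqref{Zr} and the usual approximation theorem \cite[Theorem 3.2]{B},
\begin{equation}\label{Zinf}
S^{-\kappa}(L_{Tt}-EL_S)\Rightarrow_f\lambda\zeta_\infty .
\end{equation}

We identify $\zeta_\infty$ by scaling. Let $\Psi_r(z)=\log Ee^{-z\xi_r^1}$. By \eqref{xi} it is positive and $O(z^q)$, so $\xi^1_r$ is not constant. By \eqref{mono} it is non-decreasing in $r$. If $U$ solves \eqref{U} with $h=1$ and data $(z,r)$, then $a^{1/\beta}U(as,a^{1/\alpha}x)$ solves it with data $(za^\kappa,r/a)$. Also $m^*(as,a^{1/\alpha}x)=a^{-g/\alpha}m^*(s,x)$. For $a=z^{-1/\kappa}$ we get
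\[
\Psi_r(z)=z^\rho\Psi_{r/a}(1),\qquad z^\rho J(r/a)=z\big(J(r)-J(a)\big).
\]
Hence $\Psi(z):=\log Ee^{-z\zeta_\infty}=\lim_{r\to\infty}(\Psi_r(z)-zJ(r))$ satisfies
\begin{equation}\label{Psi}
\Psi(z)=z^\rho\Psi(1)-zJ(z^{-1/\kappa}).
\end{equation}

If $g=\alpha$, this reads $\Psi(z)=z\Psi(1)+(c_*/\kappa)z\log z$, as required. Otherwise put $c'=c_*/(1-g/\alpha)$. Then \eqref{Psi} says that
\[
\log Ee^{-z(\zeta_\infty+c')}=C_0z^\rho,\qquad C_0=\Psi(1)-c'.
\]

If $g<\alpha$, then $S^{-\kappa}EL_S\to c'\lambda$ by \eqref{mean} and Karamata's theorem. So $S^{-\kappa}L_{Tt}\Rightarrow_f\lambda(\zeta_\infty+c')$ by \eqref{Zinf}. Moreover $\zeta_\infty+c'\ge\zeta_1+c'\ge0$, and $\zeta_1$ is not constant. Thus $C_0<0$.

If $g>\alpha$, then likewise $S^{-\kappa}E(L_{Tt}-L_S)\to J(\infty)\lambda=-c'\lambda$. So $S^{-\kappa}(L_{Tt}-EL_{Tt})\Rightarrow_f\lambda(\zeta_\infty+c')$. In this case $C_0=\lim_r\Psi_r(1)>0$. \qed

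\subsection{Proof of Theorem \ref{crit}}

\noindent{\bf Case (a).} Here $q(d-\alpha)=d+\alpha-g$ and $\beta\kappa=g/\alpha-1>0$. Fix $\varphi\in\cF$ with $\la\lambda,\varphi\ra>0$. By \eqref{green} and \eqref{Gmu},
\begin{equation}\label{D}
D(t):=b\int_{|x|\le t^{1/\alpha}}(G\varphi)^q\,G\mu_\gamma\,dx\sim K^q\la\lambda,\varphi\ra^q\,k(t)\log t
\end{equation}
for some $K>0$. We shall prove that, as $\theta\to0$ and $t\to\infty$ in any manner,
\begin{equation}\label{claim}
\Lambda[\theta\varphi\one_{[0,t]}]\sim\theta^qD(t_*),\qquad t_*=t\wedge\theta^{-1/\kappa}.
\end{equation}
This suffices. Indeed, $\log F_T\sim q^{-1}\log H_T$. So, for $\theta=1/F_T$ and with $t$ replaced by $Tt$, we have $\log t_*\sim\log T_*$, and \eqref{lap} tends to $K^q\la\lambda,\varphi\ra^q$.

We begin with the upper bound. If $t>t_*$, then $t_*=\theta^{-1/\kappa}$. By \eqref{mono} and \eqref{mean}, replacing $t$ by $t_*$ then changes $\Lambda$ by at most
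\[
C\theta k(t_*)t_*^{-\beta\kappa}=C\theta^qk(t_*).
\]
Next, by \eqref{Lam},
\[
\Lambda[\theta\varphi\one_{[0,t_*]}]\le b\theta^q\int(G_{t_*}\varphi)^q\,G\mu_\gamma\,dx+C\theta^2\le\theta^q\big(D(t_*)+Ck(t_*)\big).
\]
In the last step we used \eqref{far} and \eqref{Gmu} for $|x|>t_*^{1/\alpha}$. Since $k=o(D)$, the upper bound follows.

For the lower bound, fix $\eps\in(0,1)$. Put $t_0=t_*^{1-\eps}$, $t_1=t_0^{1-\eps}$ and $f=\theta\varphi\one_{[0,t_0]}$. By \eqref{green} and \eqref{far}, the function $(G_{t_0}\varphi)^q$ satisfies the assumptions of \eqref{conv} with $M=Ct_0^{\beta\kappa}$. For $s\le t_0/2$ and $|x|\le t_1^{1/\alpha}$, we obtain from \eqref{eqs} and \eqref{late} that
\begin{align*}
u[f](s,x)&\ge\theta G_{t_0/2}\varphi(x)-b\theta^qG(G_{t_0}\varphi)^q(x)\\
&\ge\theta G\varphi(x)\Big(1-C(t_1/t_0)^{d/\alpha-1}-C(\theta t_0^\kappa)^\beta\Big)=(1-o(1))\,\theta G\varphi(x).
\end{align*}
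For the same $x$, \eqref{mean} and \eqref{Gmu} give
\[
\int_0^{t_0/2}m(s,x)\,ds\ge G\mu_\gamma(x)-Ck(t_0)t_0^{1-g/\alpha}=(1-o(1))\,G\mu_\gamma(x).
\]
Hence $\Lambda[\theta\varphi\one_{[0,t]}]\ge\Lambda[f]\ge(1-o(1))\theta^qD(t_1)$. By \eqref{D}, $\liminf D(t_1)/D(t_*)\ge(1-\eps)^4$. Letting $\eps\to0$ proves \eqref{claim}.

\medskip\noindent{\bf Case (b).} Let $\la\lambda,\varphi\ra=1$ and $t\ge1$. By Lemma \ref{basic}(i) and \eqref{late},
\[
0\le u_\infty[\theta\varphi]-u_t[\theta\varphi]\le C\theta t^{1-d/\alpha},
\]
while $\mu_\gamma(B_{t^{1/\alpha}})\le Ct^{d/\alpha-1}$. By \eqref{far}, the $\mu_\gamma$-integral of $u_t[\theta\varphi]$ outside this ball is $O(\theta)$. Consequently
\[
\la\mu_\gamma,u_t[\theta\varphi]\ra=\int_{|x|\le t^{1/\alpha}}u_\infty[\theta\varphi]\,d\mu_\gamma+O(\theta).
\]
On $|x|\ge1$, the function $G\varphi(x)/(1+|x|^\alpha)$ differs from $C_{\alpha,d}|x|^{-d}$ by an integrable function. Apply Lemma \ref{log} and substitute $r=\alpha\log|x|$. As $\theta\to0$, uniformly in $t\ge1$,
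\begin{equation}\label{dc}
\la\mu_\gamma,v_t[\theta\varphi]\ra=(1+o(1))\,c_1\int_0^{\log t}(\theta^{-\beta}+c_2r)^{-1/\beta}dr+O(\theta).
\end{equation}
With $\theta=z/F$ and $F\to\infty$, formula \eqref{lap0} becomes
\[
-\log Ee^{-z\la L_{Tt},\varphi\ra/F}=(1+o(1))\,c_1H_TF^{\beta-1}\int_0^{F^{-\beta}\log(Tt)}(z^{-\beta}+c_2r)^{-1/\beta}dr+O(H_T/F).
\]

In (i), take $F=(\log T)^{1/\beta}$. Then $H_TF^{\beta-1}=\ell_T\to\ell$, the upper limit tends to $1$, and $H_T/F=\ell_T/\log T\to0$. This gives \eqref{eta}.

In (ii), take $F=H_T^{1/(1-\beta)}$. Then $H_TF^{\beta-1}=1$ and $H_T/F\to0$, while $F^{-\beta}\log T=\ell_T^{-\beta/(1-\beta)}\to\infty$. The limit is $c_1\beta z^{1-\beta}/(c_2(1-\beta))$. \qed

\subsection{Proof of Theorem \ref{high}}

Let $\theta=H_T^{-1/q}\to0$ and $v=v[\theta\varphi\one_{[0,Tt]}]$. Denote by $L^x$ the occupation time of one family started at $x$, so that $E\la L^x_\infty,\varphi\ra=G\varphi(x)<\infty$. For fixed $(s,x)$, dominated convergence gives
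\[
\theta^{-1}v(s,x)=E\,\theta^{-1}\big(1-e^{-\theta\la L^x_{Tt-s},\varphi\ra}\big)\to G\varphi(x),
\]
and $\theta^{-1}v\le G\varphi$. By \eqref{Lam},
\[
H_T\Lambda[\theta\varphi\one_{[0,Tt]}]=\iint m\,\Big(b(v/\theta)^q+\theta^{1-\beta}\varphi\,v/\theta\Big).
\]
In high dimensions $q(d-\alpha)+g-\alpha>d$. So $\int((G\varphi)^q+\varphi G\varphi)\,G\mu_\gamma\,dx<\infty$ by \eqref{green} and \eqref{Gmu}. A second application of dominated convergence finishes the proof. \qed

\subsection{Proofs of Theorem \ref{ext} and Corollary \ref{extg}}

Let $P_A(x)$ be the probability that the family started at $x$ visits $A$. Let $B$ be a closed ball and $t\ge0$. At the first visit of the family to $B$, select a particle lying in $B$. With conditional probability bounded below, this particle lives for a further $t+2$ units of time and spends the last unit in $A$. By the strong Markov property,
\begin{equation}\label{hit}
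c(A,B,t)\,P_B(x)\le v[\one_A\one_{(t,\infty)}](0,x)\le P_A(x),\qquad c(A,B,t)>0 .
\end{equation}
The middle term is at most $u_\infty[\one_A]\le C\pi$, by Lemma \ref{bar}. Taking $B\supset A$ gives $P_A\le C\pi$.

Now let $B$ be the ball of Lemma \ref{bar}, and fix a small $\theta$. Lemma \ref{basic} gives
\[
P_B\ge v_\infty[\theta\one_B]\ge\tfrac12\theta\,u_\infty[\one_B]\ge c\pi .
\]
So the middle term of \eqref{hit}, and hence $P_A$, is at least a positive multiple of $\pi$.

If $\la\mu,\pi\ra<\infty$, the number of families that visit a given ball is Poisson with finite mean. By criticality, each family consists of finitely many particles, and these have finite lifetimes. This proves (a). If $\la\mu,\pi\ra=\infty$, the Poisson formula gives $E\exp\{-\int_t^\infty N_s(A)ds\}=0$ for each $t$. This proves (b).

For the corollary we read off from \eqref{pi} when $\la\mu_\gamma,\pi\ra$ is finite.
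\begin{itemize}
\item For $d<\alpha q/\beta$, it is finite exactly when $d<\alpha/\beta+\gamma$.
\item For $d=\alpha q/\beta$, it is finite exactly when $\gamma>\alpha$, or $\gamma=\alpha$ and $\beta<1$.
\item For $d>\alpha q/\beta$, it is finite exactly when $\gamma>\alpha$.
\end{itemize}
Together these conditions are \eqref{E}.

Whenever $\la\mu,\pi\ra<\infty$, Lemmas \ref{basic}(ii) and \ref{bar} and dominated convergence give
\begin{equation}\label{fin}
\lim_{\theta\to0}\la\mu,u_\infty[\theta\varphi]\ra=0,\qquad\varphi\in\cF .
\end{equation}
So under \eqref{E} we have $\la L_\infty,\varphi\ra<\infty$ a.s. The last assertion of the corollary follows from \eqref{lap0} by monotone convergence. \qed

\subsection{Proof of Corollary \ref{sharp}}

Sufficiency is contained in Theorems \ref{low}(a), \ref{crit}(a) and \ref{high}, and in \cite[Theorem 2.5(b)(i)]{BGT}. For the third line, note that the condition says exactly that $\log T_*\sim\log T$.

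Suppose the condition fails. Pass to a subsequence along which it still fails and along which $H_T$, $h_T$, $\ell_T$ and $\log H_T/\log T$ converge in $[0,\infty]$.

If the dimension is low and $0<h<\infty$, then $U<W$ on a set of positive measure. So $\xi^h$ and $\xi^\infty$ have different laws. In the third line, if $H_T\to\infty$, the ratio of the norming in Theorem \ref{crit}(a) to that in the table has a limit smaller than one. So the limit law changes.

In every other case, an affine normalization of $\la L_T,\varphi\ra$ converges to a non-degenerate law that is either stable of index less than $q$ or carried by $[0,\infty)$. Such a law is not $q$-stable. By the convergence of types theorem, no affine normalization can give a non-degenerate $q$-stable limit. \qed

\subsection{Proof of Theorem \ref{super}}

For the superprocess, \eqref{lap0} holds with $u$ in place of $v$, and \eqref{lap} holds with $\Lambda[f]=b\iint mu^q$. The inequalities \eqref{mono} remain true by Lemma \ref{basic}(i). The proofs of Theorems \ref{low}, \ref{crit} and \ref{high} therefore apply with the term $fv$ deleted. In the last of them, $u/\theta\to G\varphi$ follows from $v\le u\le\theta G\varphi$.

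Finally,
\[
E\exp\Big\{-\theta\int_0^\infty Y_s(A)\,ds\Big\}=\exp\{-\la\mu,u_\infty[\theta\one_A]\ra\}.
\]
If $\la\mu,\pi\ra<\infty$, this tends to $1$ as $\theta\to0$, by \eqref{fin}. If $\la\mu,\pi\ra=\infty$, it vanishes at $\theta=1$, because $u_\infty[\one_A]\ge v_\infty[\one_A]\ge c\pi$. By \eqref{pi}, $\pi$ is Lebesgue integrable if and only if $d<\alpha/\beta$. \qed

\end{document}
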